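\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{indentfirst}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{example}{Example}
\newtheorem*{remark}{Remark}

\title{Weighing Matrices of Prime Power Weight}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A short, self-contained proof is given of a theorem of Kharaghani, Pender and Suda: a $W(n,p)$ with $p$ a prime power yields a
$$W\left(\frac{p^{m+1}-1}{p-1}(n-1)+1,\;p^{m+1}\right)$$
for every $m\ge 1$. For odd $p$ the proof is one inner product formula. For even $p$, where the original argument calls for a matrix that need not exist, it is one matrix product.
\end{abstract}

\section{Introduction}

A $W(n,p)$, or \emph{weighing matrix} of order $n$ and weight $p$, is an $n\times n$ matrix $W$ with entries $0,\pm1$ satisfying $WW^t=pI_n$, or equivalently $W^tW=pI_n$. A $W(p,p)$ is a \emph{Hadamard} matrix.

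Kharaghani, Pender and Suda \cite[Theorem 4]{KPS} obtained the family in the abstract, having earlier treated a $W(19,9)$ in \cite{KPS19}. Their proof imports two existence theorems. One supplies an orthogonal array whose rows pairwise agree in a constant number of places. The other supplies a classical
$$W\left(\frac{p^{m+1}-1}{p-1},\;p^m\right).$$
These are combined with the given matrix to form two families of rows, and three Gram identities must then be checked.

The second existence theorem holds for odd $p$, but fails in general for even $p$. Indeed, for $m=1$ it asks for a $W(p+1,p)$, and the inner product of two rows of such a matrix is a sum of $p-1$ terms $\pm1$, which cannot vanish if $p$ is even. The argument of \cite{KPS} therefore does not establish the theorem for even $p$, although the statement and the table of consequences include such $p$.

The proof below covers all prime powers and uses neither existence theorem. For odd $p$ the matrix is that of \cite{KPS}, with the standard choice of its ingredients, and the saving is in the verification. By working with columns instead of rows, the two imported theorems and the three identities are replaced by a single formula, which rests only on the fact that two independent linear forms take all pairs of values equally often. For even $p$ a different matrix is used. It comes from Craigen's method of weaving \cite{Cr93,Cr95} applied to a bordered row of circulants, and no inner product has to be computed.

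\section{Preliminaries}

Signed permutations of the rows preserve the weighing property. Hence a $W(n,p)$ may be taken in \emph{normal form}, meaning that its first column consists of $p$ ones and $n-p$ zeros, with the ones on top.

A Kronecker product of Hadamard matrices is a Hadamard matrix. Starting from $\left[\begin{smallmatrix}1&1\\1&-1\end{smallmatrix}\right]$, this gives Sylvester's Hadamard matrix of each order $2^e$.

The following is Craigen's weaving construction \cite{Cr93,Cr95}; see also the survey \cite{Egan}. Its proof is included for completeness.

\begin{prop}\label{weave}
Let $L$ be a $(0,1)$-matrix with $N$ ones. Suppose that a $W(r,k)$ exists for every row sum $r$ of $L$, and a $W(r,p)$ for every column sum $r$. Then a $W(N,kp)$ exists.
\end{prop}

\begin{proof}
Index two matrices $Y$ and $Z$ by the positions of the ones in $L$. Let $Y$ be block diagonal with a weighing matrix of weight $k$ on each row of $L$, and let $Z$ be block diagonal with a weighing matrix of weight $p$ on each column of $L$. Then $(YZ)(YZ)^t=kpI_N$. A term $Y_{\alpha\beta}Z_{\beta\gamma}$ is zero unless $\beta$ lies in the row of $\alpha$ and in the column of $\gamma$. There is at most one such $\beta$, so the entries of $YZ$ are $0,\pm1$.
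\end{proof}

\section{Weighing matrices}

\begin{theorem}\label{main}
Let $p$ be a prime power, let $m\ge1$, and put $s=\frac{p^{m+1}-1}{p-1}$. If a $W(n,p)$ exists, then so does a $W\bigl(s(n-1)+1,\;p^{m+1}\bigr)$.
\end{theorem}

\begin{proof}
\emph{Odd $p$.} Let $F=GF(p)$, and let $\chi$ be its quadratic character, with $\chi(0)=0$. Let $V=F^{m+1}$, and let $P$ consist of one nonzero vector from each of the $s$ one-dimensional subspaces of $V$.

Put the $W(n,p)$ in normal form and label its top $p$ rows by $F$. Each column is then a pair $u=(f;g)$, where $f\colon F\to\{0,\pm1\}$ and $g\in\{0,\pm1\}^{n-p}$. For $x\in P$ define
$$u^x=\Bigl(\bigl(f(a\cdot x)\bigr)_{a\in V}\;;\;\bigl(\chi(a\cdot x)\,g\bigr)_{a\in P}\Bigr),$$
a $(0,\pm1)$-vector of length $p^{m+1}+s(n-p)=s(n-1)+1$.

Let $w=(f';g')$ be any column and let $y\in P$. The product $\chi(a\cdot x)\chi(a\cdot y)$ vanishes at $a=0$ and is unchanged when $a$ is multiplied by a nonzero scalar. Thus
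$$\langle u^x,w^y\rangle=\sum_{a\in V}\left(f(a\cdot x)f'(a\cdot y)+\frac{\langle g,g'\rangle}{p-1}\,\chi(a\cdot x)\chi(a\cdot y)\right).$$
As $a$ runs over $V$, the form $a\cdot x$ takes each value in $F$ exactly $p^m$ times. If $x\ne y$, then $x$ and $y$ are linearly independent, so $(a\cdot x,a\cdot y)$ takes each value in $F^2$ exactly $p^{m-1}$ times. Since $\sum_F\chi^2=p-1$ and $\sum_F\chi=0$, it follows that
\begin{equation}\label{ip}
\langle u^x,w^y\rangle=
\begin{cases}
p^m\,\langle u,w\rangle & \text{if } x=y,\\[2pt]
p^{m-1}\bigl(\sum_F f\bigr)\bigl(\sum_F f'\bigr) & \text{if } x\neq y.
\end{cases}
\end{equation}
For the first column $e=(\mathbf 1;\mathbf 0)$, the vector $e^x$ does not depend on $x$. Every other column $u$ has $\sum_F f=\langle u,e\rangle=0$. By \eqref{ip}, the vector $e^x$ and the $s(n-1)$ vectors $u^x$ with $u\ne e$ and $x\in P$ are pairwise orthogonal, each of squared length $p^{m+1}$. They are the columns of the required matrix.

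\medskip
\emph{Even $p$.} Put $k=p^m$, $c=\frac{k-1}{p-1}$ and $v=c(n-1)+1$. A $W(v,k)$ exists: it is the given matrix if $m=1$, and it exists by induction on $m$ otherwise. As $n\geq p$, there is a circulant $(0,1)$-matrix $C$ of order $n-1$ with $p-1$ ones in each row and column. Border $c$ copies of $C$ with ones to form the $n\times v$ matrix
$$L=\begin{bmatrix}1&\mathbf 1^t&\cdots&\mathbf 1^t\\ \mathbf 1&C&\cdots&C\end{bmatrix}.$$
The row sums of $L$ are $v,k,\dots,k$ and its column sums are $n,p,\dots,p$. Since $1+cp=s$, the number of ones is $n+(v-1)p=s(n-1)+1$. Proposition~\ref{weave} now applies, with the $W(v,k)$, the $W(n,p)$, and Sylvester's matrices of orders $k$ and $p$.
\end{proof}

\begin{example}
Start from a $W(7,4)$ and take $m=1$. Then
$$L=\left[\begin{array}{c|cccccc}
1&1&1&1&1&1&1\\\hline
1&1&1&1&0&0&0\\
1&0&1&1&1&0&0\\
1&0&0&1&1&1&0\\
1&0&0&0&1&1&1\\
1&1&0&0&0&1&1\\
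1&1&1&0&0&0&1
\end{array}\right]$$
has $31$ ones. Place the $W(7,4)$ on the first row and on the first column, and a Hadamard matrix of order $4$ on each of the other rows and columns. The product $YZ$ is a $W(31,16)$. The construction of \cite{KPS} would require the nonexistent $W(5,4)$ here.
\end{example}

\begin{remark}
The two arrays inside the vectors $u^x$ are classical. The array $(a\cdot x)_{a\in V,\,x\in P}$ is the Rao--Hamming orthogonal array \cite[Theorem 3.20]{HSS}. The matrix $(\chi(a\cdot x))_{a,x\in P}$ is the projective space weighing matrix, which for $m=1$ goes back to Paley \cite{Paley}; see \cite{Berman,Gold} for higher dimensions. No result about either array is assumed in the proof.
\end{remark}

\begin{remark}
The argument for even $p$ needs only a Hadamard matrix of order $p$, together with its Kronecker powers. Theorem~\ref{main} therefore also holds whenever $p>1$ is the order of a Hadamard matrix, for instance when $p=12$.
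\end{remark}

\end{document}
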